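\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak{m}_{\mathrm{VR}}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rd}{\mathcal{R}_\delta}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\og}{\overline{g}}

\title{Positivity of the volume-renormalized mass in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the positive mass theorem for the volume-renormalized mass of manifolds asymptotic to hyperbolic space, in every dimension $n\geq3$ and with no topological assumption. The optimal lower bound on a given manifold is determined by the Yamabe invariant of its one-point compactification. The proof writes the volume-renormalized mass as an integral of the usual asymptotically hyperbolic energy along a conformal flow.

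We deduce a sharp bound for the renormalized expander entropy, and a volume comparison for compact manifolds with boundary conjectured by McCormick. In dimension three we also show that every convex cocompact hyperbolic metric minimizes the mass globally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two notions of mass are attached to a manifold asymptotic to hyperbolic space $(\HH^n,b)$. The older one is the energy $E$ of Wang \cite{Wang} and Chru\'sciel--Herzlich \cite{CH}, which is nonnegative when $\scal\geq-n(n-1)$. The other is the \emph{volume-renormalized mass} of Dahl, Kr\"oncke and McCormick \cite{DKM}. If $(M^n,g)$ is asymptotic to a reference manifold $(\hM,\hg)$, it is given by
\begin{equation}\label{eq:mass}
\begin{split}
\m(g)=\lim_{R\to\infty}\Big(&\int_{S_R}(\dive_{\hg}\,g-d\,\tr_{\hg}\,g)(\nu)\,dA\\
&+2(n-1)\big(\vol(D_R,g)-\vol(\widehat D_R,\hg)\big)\Big),
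\end{split}
\end{equation}
where $D_R\subset M$ and $\widehat D_R\subset\hM$ are bounded by the coordinate sphere $S_R$. The limit is finite if $g-\hg$ decays at a rate $\delta>\frac{n-1}2$ and $\scal_g+n(n-1)$ is integrable. For $\delta>n-1$ only the renormalized volume remains.

For $n\geq3$ and $\hg=b$, general positivity results for $\m$ have been confined to dimension three. Metrics on $\R^3$ are treated in \cite[Theorem D]{DKM}, by reduction to a volume comparison of Brendle and Chodosh \cite{BC}. Kr\"oncke, Oronzio and Pinoy \cite{KOP} allowed orientable manifolds without spherical classes in $H_2$. McCormick \cite{McC} then used Perelman's work to cover all three-manifolds, with a lower bound in terms of simplicial volume. For $n\geq4$, positivity was known in the conformal class of $b$ and for metrics close to $b$, see \cite{DKM,HJS}.

Our main result settles the question in all dimensions. Let $X$ be the closed manifold obtained from $M$ by adding a ball at infinity. Topologically, it is the one-point compactification of $M$. Put
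\[
\V(X)=\inf\{\vol(X,h)\mid \scal_h\geq-n(n-1)\}
=\left(\frac{\max\{-\sigma(X),0\}}{n(n-1)}\right)^{n/2},
\]
where $\sigma(X)$ is the Yamabe invariant.

\begin{introthm}\label{thm:A}
Let $(M^n,g)$, $n\geq3$, be asymptotic to hyperbolic space of order $\delta>\frac{n-1}2$, with $\scal_g+n(n-1)$ nonnegative and integrable. Then
\[
\m(g)\geq2(n-1)\V(X)\geq0 .
\]
If equality holds in the first inequality, then $(M,g)$ is isometric to $\HH^n$. On every $M$, the number $2(n-1)\V(X)$ is the infimum of $\m$ over all such metrics.
\end{introthm}

For orientable three-manifolds, Perelman's work gives $\V(X)=v_{\rm tet}\|X\|$, where $\|X\|$ is the simplicial volume and $v_{\rm tet}$ is the volume of the regular ideal tetrahedron. So we recover McCormick's bound and find that it is optimal. If $X$ is a minimal complex surface of general type, LeBrun's computation of $\sigma(X)$ \cite{LeB} shows that the infimum is $\frac43\pi^2c_1^2(X)$. The preprint \cite{OAI} gives $\V(X)\geq c_n\|X\|$ with $c_n>0$ for all orientable $X$, so simplicial volume bounds the mass from below in every dimension.

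Theorem \ref{thm:A} comes from an identity between the two masses. Let $h$ be a metric on $X$ which is Euclidean near a closed unit ball $\overline B_1$. For $0<s\leq1$, let $g_s$ be the complete metric on $X\setminus\overline B_s$ which is conformal to $h$ and has scalar curvature $-n(n-1)$. This is a Loewner--Nirenberg metric \cite{LN}, and it is asymptotic to hyperbolic space. Let $\V(X,[h])$ be the volume of the metric on $X$ conformal to $h$ with scalar curvature $-n(n-1)$, or zero if there is no such metric.

\begin{introthm}\label{thm:B}
In this situation,
\[
\m(g_1)=2(n-1)\V(X,[h])+(n-2)\int_0^1E(g_s)\,\frac{ds}s .
\]
\end{introthm}

The integrand is nonnegative by the positive mass theorem for $E$. Bray \cite{Bray} used a positive mass theorem in a similar way to obtain monotonicity along a different conformal flow. Brendle and Chodosh \cite{BC} bound the renormalized volume by using the Hawking mass along the inverse mean curvature flow, and Theorem \ref{thm:B} can be seen as a substitute for that argument.

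We give two applications. The first concerns the renormalized expander entropy $\mu_{\rm AH}$ of \cite{DKM}, where $b$ is shown to be a local maximizer.

\begin{introthm}\label{thm:C}
The supremum of $\mu_{\rm AH}$ over all metrics on $M$ that are asymptotic to hyperbolic space of order $\delta>\frac{n-1}2$ is $-2(n-1)\V(X)$. A metric attaining it is isometric to $\HH^n$.
\end{introthm}

The second is Conjecture 1 of \cite{McC}, with the curvature scale normalized to one. McCormick proved it for $n=3$, and in higher dimensions he reduced the inequality to the positivity of $\m$.

\begin{introthm}\label{thm:D}
Let $(\Omega^n,g)$, $n\geq3$, be compact and connected with $\scal_g\geq-n(n-1)$. Suppose that $\Sigma=\partial\Omega$ is connected, has mean curvature $H>0$ and sectional curvatures greater than $-1$, and embeds isometrically in $\HH^n$ as the boundary of a compact domain $\Omega_0$, with mean curvature $H_0$. Then
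\[
(n-1)\vol(\Omega)-\int_\Sigma H\,dA\geq(n-1)\vol(\Omega_0)-\int_\Sigma H_0\,dA,
\]
with equality if and only if $\Omega$ is isometric to $\Omega_0$.
\end{introthm}

Finally, we turn to other conformal boundaries, for which \cite[Theorem F]{DKM} is a local positive mass theorem. In dimension three the complete Poincar\'e--Einstein manifolds are the convex cocompact hyperbolic ones, and we obtain a global statement.

\begin{introthm}\label{thm:E}
Let $(\hM^3,\hg)$ be orientable, noncompact and convex cocompact hyperbolic. Let $(M^3,g)$ be orientable and asymptotic to it of order $\delta>1$, with $\scal_g+6$ nonnegative and integrable. Suppose that the identification of the ends extends to a continuous map $F:M\to\hM$. Then $\m(g)\geq0$. If equality holds, then $g$ is hyperbolic, and if in addition $F$ is a diffeomorphism, then $g$ is isometric to $\hg$.
\end{introthm}

This does not extend to all Poincar\'e--Einstein references when $n\geq4$, because $\R^2\times S^{n-2}$ carries non-isometric Poincar\'e--Einstein metrics with the same conformal boundary \cite{HP}. We do not know whether it extends to all hyperbolic references. For an empty conformal boundary, that is Schoen's volume conjecture, which we do not resolve.

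The paper is organized as follows. Section \ref{sec:not} fixes notation and collects the results we quote. Theorem \ref{thm:B} is proved in Section \ref{sec:flow}, and Theorems \ref{thm:A} and \ref{thm:D} in Section \ref{sec:pmt}. Sections \ref{sec:ent} and \ref{sec:3d} contain the proofs of Theorems \ref{thm:C} and \ref{thm:E}.

\section{Notation and definitions}\label{sec:not}

Manifolds are connected and $n\geq3$. We write $\Delta=\dive\circ d$, which is opposite to the sign in \cite{DKM}, and set $a=\frac{4(n-1)}{n-2}$ and $p=\frac{n+2}{n-2}$. The metric $u^{4/(n-2)}g$ has volume form $u^{p+1}dV_g$. Its scalar curvature is $-n(n-1)$ exactly when
\begin{equation}\label{eq:yam}
a\Delta_gu=\scal_g\,u+n(n-1)u^p .
\end{equation}

On a closed manifold $(X,h)$, this equation has a positive solution if and only if the Yamabe constant $\mathcal Y(h)$ is negative, and the solution is then unique. With $t_-=\max\{-t,0\}$, H\"older's inequality gives
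\begin{equation}\label{eq:holder}
\V(X,[h])=\Big(\frac{\mathcal Y(h)_-}{n(n-1)}\Big)^{n/2}\leq\int_X\Big(\frac{(\scal_h)_-}{n(n-1)}\Big)^{n/2}dV_h .
\end{equation}
It follows that $\V(X)=\inf_h\V(X,[h])$.

Except in Section \ref{sec:3d}, the reference $(\hM,\hg)$ is $\HH^n$ with $b=dr^2+\sinh^2(r)g_{S^{n-1}}$. In Section \ref{sec:3d} it is a convex cocompact hyperbolic three-manifold, and $e^{-r}$ is a boundary defining function. We fix an identification between the complements of compact sets in $M$ and $\hM$, with $S_R=\{r=R\}$ and each $D_R$ compact.

Let $C^{k,\alpha}_\delta=e^{-\delta r}C^{k,\alpha}$. We denote by $\Rd$ the set of $C^{2,\alpha}$ metrics on $M$ with $g-\hg\in C^{2,\alpha}_\delta$, and call its elements \emph{asymptotic to $\hg$ of order $\delta$}. After decreasing $\delta$, we may assume $\frac{n-1}2<\delta<n$.

The following facts are from \cite[Sections 3.1 and 4.2]{DKM}. The existence statement in (b) rests on \cite{AILA}.
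\begin{itemize}
\item[(a)] The renormalized Einstein--Hilbert action $S$ is a smooth functional on $\Rd$ with
\[
D_gS[\kappa]=-\int_M\big\langle\ric_g-\tfrac12\scal_g\,g-\tfrac12(n-1)(n-2)g,\kappa\big\rangle\,dV_g .
\]
It equals $\int_M(\scal_g+n(n-1))\,dV_g-\m(g)$ when the integrand is in $L^1$.
\item[(b)] For $g\in\Rd$ there is a unique positive solution $\phi\in1+C^{2,\alpha}_\delta$ of \eqref{eq:yam}. The metric $\og=\phi^{4/(n-2)}g$ depends smoothly on $g$.
\item[(c)] If $\scal_g+n(n-1)$ is nonnegative and integrable, then $\m(g)\geq\m(\og)$, with equality only if $g=\og$.
\end{itemize}
We will work with the smooth functional
\[
\Lambda(g)=\m(\og)=-S(\og),\qquad g\in\Rd .
\]
The tensor $T_{\og}=\ric_{\og}+(n-1)\og$ is trace-free and divergence-free. By (a), every smooth curve $g_t$ in $\Rd$ satisfies
\begin{equation}\label{eq:var}
\frac d{dt}\Lambda(g_t)=\int_M\langle T_{\og_t},\partial_t\og_t\rangle\,dV_{\og_t}.
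\end{equation}

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] If $g$ minimizes $\Lambda$ on $\Rd$, then $\og$ is Einstein.
\item[(ii)] A lower bound for $\Lambda$ which holds for all smooth metrics equal to $\hg$ outside a compact set holds on all of $\Rd$.
\item[(iii)] For $g\in\Rd$ and positive $\phi\in1+C^{2,\alpha}_\delta$, we have
\[
S(\phi^{4/(n-2)}g)=S(g)+I_g(\phi)\geq-\Lambda(g),
\]
where
\[
I_g(\phi)=\int_M\big(a|d\phi|^2+\scal_g(\phi^2-1)+(n-1)(n-2)(\phi^{p+1}-1)\big)\,dV_g .
\]
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply \eqref{eq:var} to $g_t=\og+t\kappa$ with $\kappa$ compactly supported. At $t=0$, the tensor $\partial_t\og_t-\kappa$ is a multiple of $\og$. Hence $\int\langle T_{\og},\kappa\rangle\,dV_{\og}=0$ for all $\kappa$.

For (ii), take $\alpha'<\alpha$ and $\frac{n-1}2<\delta'<\delta$. Cutting off $g-\hg$ and smoothing gives metrics of the stated type which converge to $g$ in $C^{2,\alpha'}_{\delta'}$. The functional $\Lambda$ is continuous in this norm, and by uniqueness in (b) it does not depend on the exponents.

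For (iii), put $\phi_t=1+t(\phi-1)$. By (a),
\[
\frac d{dt}S(\phi_t^{4/(n-2)}g)=2\int_M(\phi-1)\big(-a\Delta_g\phi_t+\scal_g\phi_t+n(n-1)\phi_t^p\big)\,dV_g .
\]
Integrating by parts, which is allowed since $2\delta>n-1$, and then integrating in $t$ gives the identity. The integrand of $I_{\og}(\psi)$ is
\[
a|d\psi|^2+(n-1)\big((n-2)\psi^{p+1}-n\psi^2+2\big),
\]
which is nonnegative by the inequality of arithmetic and geometric means. So $\og$ minimizes $S$ in its conformal class.
\end{proof}

Now let $\hg=b$ and $V=\cosh r$. Suppose that $\scal_g=-n(n-1)$ and $e=g-b\in C^{2,\alpha}_\tau$ with $\tau>\frac n2$. The energy of $g$ is
\[
E(g)=\lim_{R\to\infty}\int_{S_R}\big(V(\dive_be-d\,\tr_be)+(\tr_be)\,dV-e(\nabla V,\cdot)\big)(\nu)\,dA .
\]
Herzlich \cite{Her} showed that
\begin{equation}\label{eq:herz}
E(g)=-\frac2{n-2}\lim_{R\to\infty}\int_{S_R}T_g(\sinh(r)\partial_r,\nu)\,dA .
\end{equation}
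We need the positive mass theorem for $E$ in the following form.

\begin{thm}\label{thm:pmt}
Let $g$ be a smooth metric on $M$ with $\scal_g=-n(n-1)$, such that $g-b\in C^{6,\alpha}_\tau$ in some chart at infinity, where $\frac n2<\tau<n$. Then $E(g)\geq0$, and $E(g)=0$ only if $(M,g)$ is isometric to $\HH^n$.
\end{thm}

For spin manifolds, and in particular for $M=\R^n$, this is due to \cite{Wang,CH}. In general it is the case $k=g$ of the theorem of Hirsch, Khuri, Lesourd and Zhang \cite[Theorem 1.1]{HKLZ}. Their proof builds on Brendle--Wang \cite{BW} and, for rigidity, on Huang--Jang--Martin \cite{HJM}. See also \cite{CD}.

\section{The mass along a conformal flow}\label{sec:flow}

We model hyperbolic space on the \emph{exterior} of a Euclidean ball $B_s=\{|x|<s\}$. On $\{|x|>s\}\cup\{\infty\}$, let
\[
b_s=v_s^{4/(n-2)}|dx|^2,\qquad v_s=\Big(\frac{2s}{|x|^2-s^2}\Big)^{\frac{n-2}2},\qquad |x|=s\coth\frac r2 .
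\]
Here $r$ is the hyperbolic distance from $x=\infty$. Note that
\begin{equation}\label{eq:Y}
x^i\partial_i=-\sinh(r)\,\partial_r .
\end{equation}
Taking $s=1$ identifies the end of $M$ with a thin annulus outside $\overline B_1$. This defines the smooth closed manifold $X=M\cup\overline B_1$.

Throughout this section, $h$ is a smooth metric on $X$ which equals $|dx|^2$ on $B_\varrho$ for some $\varrho>1$. For $0<s\leq1$, let $M_s=X\setminus\overline B_s$, with its end identified with that of $\HH^n$ through $b_s$. Some metric on $M_s$ conformal to $h$ equals $b_s$ near $\partial B_s$. So (b) provides a metric
\[
g_s=u_s^{4/(n-2)}h,\qquad\scal_{g_s}=-n(n-1).
\]
By (b) and Schauder estimates, $w_s=u_s/v_s-1$ lies in $C^{k,\alpha}_\tau$ near infinity for all $k$ and all $\tau<n$. Hence Theorem \ref{thm:pmt} applies to $g_s$, and the surface integral in \eqref{eq:mass} tends to zero.

\subsection{The first variation}

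\begin{prop}\label{prop:der}
The function $s\mapsto\m(g_s)$ is smooth on $(0,1]$, and
\[
s\frac d{ds}\m(g_s)=(n-2)E(g_s).
\]
\end{prop}

\begin{proof}
Let $Y$ be a smooth vector field on $X$ equal to $x^i\partial_i$ on $B_\varrho$, and let $\Psi_t$ be its flow. For $t\leq0$ we have $\Psi_t(x)=e^tx$ on $B_\varrho$. Thus $\Psi_t$ maps $M$ onto $M_{e^t}$ and preserves the hyperbolic coordinates near infinity. The metric $\gamma_t=\Psi_t^*g_{e^t}$ on $M$ therefore has the same mass and the same energy as $g_{e^t}$.

Choose a positive smooth function $f$ on $M$ with $fh=b_1$ near infinity. The metrics $k_t=e^{-2t}f\,\Psi_t^*h$ equal $b_1$ outside a fixed compact set, so they form a smooth curve in $\Rd$. By (b), $\gamma_t=\overline{k_t}$ is a smooth curve too.

Since $\gamma_t$ is conformal to $\Psi_t^*h$ and $\partial_t\Psi_t^*h=\mathcal L_Y\Psi_t^*h$, the tensor $\partial_t\gamma_t-\mathcal L_Y\gamma_t$ is a multiple of $\gamma_t$. As $T_{\gamma_t}$ is trace-free, \eqref{eq:var} becomes
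\[
\frac d{dt}\m(\gamma_t)=\int_M\langle T_{\gamma_t},\mathcal L_Y\gamma_t\rangle\,dV_{\gamma_t}.
\]
The integrand has compact support, because $Y$ is a conformal Killing field near infinity. We now integrate by parts as in the Pohozaev--Schoen identity \cite{Sch}. Using $\dive\,T_{\gamma_t}=0$ and \eqref{eq:Y}, we get for all large $R$ that
\[
\frac d{dt}\m(\gamma_t)=2\int_{S_R}T_{\gamma_t}(Y,\nu)\,dA=-2\int_{S_R}T_{\gamma_t}(\sinh(r)\partial_r,\nu)\,dA .
\]
By \eqref{eq:herz}, the right-hand side equals $(n-2)E(\gamma_t)$.
\end{proof}

\subsection{The limit of the flow}

\begin{prop}\label{prop:lim}
As $s\to0$, we have $\m(g_s)\to2(n-1)\V(X,[h])$.
\end{prop}

\begin{proof}
Suppose that $u$ is a positive solution of \eqref{eq:yam} for $h$ on a neighborhood of the closure of $M_s$. The quotient $z=u/u_s$ tends to zero at infinity and satisfies $a\Delta_{g_s}z=n(n-1)(z^p-z)$. So $u\leq u_s$ by the maximum principle. In particular, $u_s$ decreases as $s$ decreases. By elliptic estimates it converges locally smoothly to a solution $u_0\geq0$ on $X\setminus\{0\}$.

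\emph{Step 1: Comparison with $v_s$.} Let $C$ bound $u_{1/2}$ and $v_{1/2}$ on $\partial B_1$. For $s\leq\frac12$, it also bounds $u_s$ and $v_s$ there. We claim that
\begin{equation}\label{eq:uv}
|u_s-v_s|\leq C\qquad\text{on }\{s<|x|\leq1\}.
\end{equation}
Both functions solve $a\Delta u=n(n-1)u^p$ for the Euclidean Laplacian. For $\epsilon>0$, the function $u_s-(1+\epsilon)v_s-C$ is nonpositive on $\partial B_1$ and tends to $-\infty$ at $\partial B_s$. Its Laplacian is positive wherever the function is positive, so it has no positive maximum. Letting $\epsilon\to0$ gives $u_s-v_s\leq C$. The other bound follows by exchanging $u_s$ and $v_s$.

Since $v_s\to0$ pointwise, $u_0$ is bounded. A point has zero capacity, so $u_0$ extends to a solution on $X$. By the strong maximum principle it is either positive or identically zero. If \eqref{eq:yam} has a positive solution $u$ on $X$, then $u\leq u_0$, and so $u_0=u$ by uniqueness. Otherwise $u_0=0$. In both cases,
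\begin{equation}\label{eq:u0}
\int_Xu_0^{p+1}\,dV_h=\V(X,[h]).
\end{equation}

\emph{Step 2: The region near infinity.} Let $U_s=\{s<|x|\leq2s\}$. In hyperbolic coordinates this is $\{r\geq r_1\}$, where $\coth(r_1/2)=2$. On $U_s$ we have $v_s\geq(2/(3s))^{(n-2)/2}$. Thus \eqref{eq:uv} gives $|w_s|\leq\eta_s$ on $U_s$, where $\eta_s=O(s^{(n-2)/2})$. Moreover,
\[
\Delta_{b_s}w_s=\tfrac{n(n-2)}4\big((1+w_s)^p-(1+w_s)\big)=q_sw_s ,
\]
with $q_s\to n$ uniformly on $U_s$ as $s\to0$. For $\beta=n-\frac12$ and small $s$,
\[
\Delta_{b_s}e^{-\beta r}=\big(\beta^2-(n-1)\beta\coth r\big)e^{-\beta r}\leq\tfrac\beta2e^{-\beta r}\leq q_se^{-\beta r}.
\]
The maximum principle yields $|w_s|\leq\eta_se^{-\beta(r-r_1)}$ on $U_s$. Since $\beta>n-1$, it follows that
\[
\int_{U_s}\big|u_s^{p+1}-v_s^{p+1}\big|\,dx=\int_{U_s}\big|(1+w_s)^{p+1}-1\big|\,dV_{b_s}=O(\eta_s).
\]

\emph{Step 3: The remaining volume.} We now have
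\begin{align*}
\frac{\m(g_s)}{2(n-1)}&=\int_{X\setminus B_1}u_s^{p+1}\,dV_h+\int_{B_1\setminus B_{2s}}\big(u_s^{p+1}-v_s^{p+1}\big)\,dx\\
&\qquad-\int_{\R^n\setminus B_1}v_s^{p+1}\,dx+O(\eta_s).
\end{align*}
The first integral tends to $\int_{X\setminus B_1}u_0^{p+1}\,dV_h$, and the third tends to zero. The integrand of the second tends pointwise to $u_0^{p+1}$, and by \eqref{eq:uv} its absolute value is at most $C'(1+v_s^p)$. By scaling,
\[
\int_{|x|>2s}v_s^p\,dx=s^{\frac{n-2}2}\int_{|x|>2}v_1^p\,dx\longrightarrow0 .
\]
So the second integral tends to $\int_{B_1}u_0^{p+1}\,dx$ by the generalized dominated convergence theorem. Together with \eqref{eq:u0}, this proves the proposition.
\end{proof}

Theorem \ref{thm:B} follows by integrating Proposition \ref{prop:der} over $(0,1]$ and using Proposition \ref{prop:lim}.

\section{Positive mass theorems}\label{sec:pmt}

\subsection{The sharp lower bound}

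\begin{thm}\label{thm:inf}
We have $\inf_{\Rd}\Lambda=2(n-1)\V(X)$.
\end{thm}

\begin{proof}
Let $k$ be a smooth metric on $M$ which equals $b$ outside a compact set. It is conformal to the restriction of a metric $h$ as in Section \ref{sec:flow}, and $\overline k=g_1$. Theorems \ref{thm:B} and \ref{thm:pmt} give
\[
\Lambda(k)\geq2(n-1)\V(X,[h])\geq2(n-1)\V(X).
\]
By Lemma \ref{lem:basic}(ii), the bound $\Lambda\geq2(n-1)\V(X)$ holds on $\Rd$.

Conversely, let $h_0$ be a smooth metric on $X$ with $\scal_{h_0}\geq-n(n-1)$. After applying a diffeomorphism, we may assume that the $x^i$ are normal coordinates for $h_0$ near $0$. Interpolating with a rescaled cutoff function gives metrics $h_\epsilon$ which equal $|dx|^2$ on $B_\epsilon$, equal $h_0$ outside $B_{2\epsilon}$, and have uniformly bounded curvature. By \eqref{eq:holder},
\[
\limsup_{\epsilon\to0}\V(X,[h_\epsilon])\leq\vol(X,h_0).
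\]
For $t$ sufficiently negative, $h=e^{-2t}\Psi_t^*h_\epsilon$ is Euclidean near $\overline B_1$. The metrics $\gamma_t$ which the proof of Proposition \ref{prop:der} associates with this $h$ lie in $\Rd$. By Proposition \ref{prop:lim}, their masses tend to $2(n-1)\V(X,[h_\epsilon])$ as $t\to-\infty$. Hence $\inf\Lambda\leq2(n-1)\vol(X,h_0)$.
\end{proof}

\subsection{Rigidity}

The energy need not be defined at the decay rate $\delta$. We therefore first improve the decay by a standard gauge argument.

\begin{prop}\label{prop:rig}
If $g\in\Rd$ is Einstein, then $(M,g)$ is isometric to $\HH^n$.
\end{prop}

\begin{proof}
We use two isomorphism results on $\HH^n$ from \cite[Theorem C, Propositions D and E]{Lee}. The operator $\nabla^*\nabla+n-1$ on vector fields is an isomorphism $C^{k+2,\alpha}_\tau\to C^{k,\alpha}_\tau$ for $-1<\tau<n$. The Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring R$ on symmetric two-tensors is such an isomorphism for $0<\tau<n-1$.

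Fix $\frac{n-1}2<\delta'<\min\{\delta,n-1\}$. Cutting off $g-b$ far out gives a metric $g'$ on $\HH^n$ which equals $g$ near infinity and is as close to $b$ in $C^{2,\alpha}_{\delta'}$ as we wish.

Consider the maps $\psi=\exp^b(Z):(\HH^n,g')\to(\HH^n,b)$ with $Z\in C^{3,\alpha}_{\delta'}$. The tension field of $\psi$, parallel transported back to the base point, is an element of $C^{1,\alpha}_{\delta'}$ which depends smoothly on $(g',Z)$. Its derivative in $Z$ at $(b,0)$ is $-(\nabla^*\nabla+n-1)$. By the implicit function theorem, $\psi$ is harmonic for some small $Z$, and it is then a diffeomorphism.

Write $\psi_*g'=b+e$ with $e\in C^{2,\alpha}_{\delta'}$. The identity map from $b+e$ to $b$ is harmonic, which is the DeTurck gauge condition. Outside a compact set, the Einstein equation thus takes the form
\[
\Delta_Ee=Q(e),\qquad Q(e)=O\big(|e||\nabla^2e|+|\nabla e|^2+|e|^2\big).
\]
Hence $\Delta_Ee\in C^{0,\alpha}_{2\delta'}$. Since $2\delta'>n-1$, we obtain $e\in C^{2,\alpha}_\tau$ for every $\tau<n-1$. Elliptic regularity gives $e\in C^{6,\alpha}_\tau$ near infinity. In the interior, $g$ is smooth in harmonic coordinates.

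Choose $\tau\in(\frac n2,n-1)$. In the new chart, \eqref{eq:herz} gives $E(g)=0$, and Theorem \ref{thm:pmt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (c) and Theorem \ref{thm:inf},
\[
\m(g)\geq\Lambda(g)\geq2(n-1)\V(X).
\]
The bound is optimal, since each $\Lambda(k)$ is the mass of the admissible metric $\overline k$. If equality holds, then $g=\og$ and $g$ minimizes $\Lambda$. It is Einstein by Lemma \ref{lem:basic}(i), so Proposition \ref{prop:rig} applies.
\end{proof}

\subsection{Compact manifolds with boundary}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By the Gauss equation, the product of any two principal curvatures of $\partial\Omega_0$ is positive. So $\Omega_0$ is strictly convex. Put
\[
\mathfrak m_V(g)=2\int_\Sigma(H_0-H)\,dA+2(n-1)\big(\vol(\Omega,g)-\vol(\Omega_0)\big).
\]
Under our hypotheses, McCormick constructs an asymptotically hyperbolic extension $G$ of $g$ with a corner along $\Sigma$. He shows that $\mathfrak m_V(g)\geq\m(G)$, with equality only if $H=H_0$ \cite[Proposition 3.2]{McC}. He also shows that $\m(G)\geq0$, provided that the positive mass theorem for $\m$ holds for smooth metrics \cite[Theorem 5.5]{McC}. Theorem \ref{thm:A} therefore gives $\mathfrak m_V(g)\geq0$.

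Suppose that $\mathfrak m_V(g)=0$. Then $H=H_0$, and hence $\vol(\Omega)=\vol(\Omega_0)$. Solve \eqref{eq:yam} with boundary value $1$, using $0$ and $1$ as barriers. The solution satisfies $0<u\leq1$. The resulting conformal change preserves the boundary metric and does not decrease $H$, and it decreases the volume unless $u\equiv1$. Since $\mathfrak m_V$ cannot become negative, $u\equiv1$ and $\scal_g=-n(n-1)$.

Next let $\kappa$ be a symmetric two-tensor with compact support in the interior. The Dirichlet problem for $\Delta-n$ is uniquely solvable. So the implicit function theorem gives a smooth family $g_t$ with $g_0=g$, conformal to $g+t\kappa$, with the same boundary metric and with scalar curvature $-n(n-1)$. For small $t$ the boundary is still mean convex, so $\mathfrak m_V(g_t)\geq0$. Up to a constant,
\[
-\mathfrak m_V(g_t)=\int_\Omega\big(\scal_{g_t}+(n-1)(n-2)\big)\,dV_{g_t}+2\int_\Sigma H_{g_t}\,dA .
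\]
The derivative of the right-hand side at $t=0$ is $-\int_\Omega\langle T_g,\kappa\rangle\,dV_g$. It vanishes for all $\kappa$, so $g$ is Einstein.

We compare the second fundamental forms $A$ and $A_0$ by the classical argument of Herglotz. Since $H=H_0$, the Gauss and Codazzi equations show that $|A|=|A_0|$ and that $A-A_0$ is trace-free and divergence-free. Place the origin of $\HH^n$ in the interior of $\Omega_0$. Then $V=\cosh r$ satisfies $\partial_\nu V>0$ and $\nabla_\Sigma^2V=Vg_\Sigma-(\partial_\nu V)A_0$ on $\Sigma$. Consequently,
\[
0=\int_\Sigma\langle A-A_0,\nabla^2_\Sigma V\rangle\,dA=\frac12\int_\Sigma(\partial_\nu V)\,|A-A_0|^2\,dA ,
\]
and $A=A_0$.

In Gaussian normal coordinates, the Einstein equation determines all normal derivatives of the metric along $\Sigma$ from $g_\Sigma$ and $A$. Thus gluing $\Omega$ to $\HH^n\setminus\Omega_0$ gives a smooth Einstein metric. By Proposition \ref{prop:rig} it is isometric to $\HH^n$. The restriction of this isometry to $\HH^n\setminus\Omega_0$ extends to an isometry of $\HH^n$, so $\Omega$ is isometric to $\Omega_0$. The converse is clear.
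\end{proof}

\section{The renormalized expander entropy}\label{sec:ent}

By \cite[Section 5.1]{DKM}, the entropy of $g\in\Rd$ is $\mu_{\rm AH}(g)=S(g)+\inf_\phi J_g(\phi)$. The infimum is over positive $\phi\in1+C_c^\infty(M)$, and
\begin{align*}
J_g(\phi)=\int_M\Big(&4|d\phi|^2+(\scal_g+n(n-1))(\phi^2-1)\\
&+2(n-1)(\phi^2\log\phi^2-\phi^2+1)\Big)\,dV_g .
\end{align*}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\phi$ be the function in (b) and put $z=\phi^{4/(n-2)}$. Since $\phi-1\in H^1\cap L^\infty$ and $\scal_g+n(n-1)\in L^2$, approximation shows that $\mu_{\rm AH}(g)\leq S(g)+J_g(\phi)$. A direct computation gives
\[
I_g(\phi)-J_g(\phi)=\int_M\big((a-4)|d\phi|^2+(n-1)(n-2)\phi^2(z-1-\log z)\big)\,dV_g .
\]
This is positive unless $\phi\equiv1$. As $S(g)+I_g(\phi)=-\Lambda(g)$ by Lemma \ref{lem:basic}(iii), we conclude that
\[
\mu_{\rm AH}(g)\leq-\Lambda(g),
\]
with strict inequality unless $g=\og$. If $g=\og$, then $J_g\geq0=J_g(1)$ and equality holds. The theorem now follows from Theorem \ref{thm:inf}, Lemma \ref{lem:basic}(i) and Proposition \ref{prop:rig}.
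\end{proof}

\section{Arbitrary conformal boundaries in dimension three}\label{sec:3d}

For $\hM=\HH^3$, McCormick \cite{McC} transplants a large piece of $M$ into a closed hyperbolic manifold, an idea which he traces back to Reiris. We extend this approach with the help of the following results.
\begin{itemize}
\item[(1)] Every convex cocompact Kleinian group has arbitrarily small quasiconformal deformations which are contained in cocompact lattices (Brooks \cite{Bro}). The trivial and cyclic groups are covered by first embedding them in a Schottky group of rank two.
\item[(2)] Finitely generated subgroups of cocompact lattices in $\mathrm{PSL}_2(\mathbb C)$ are separable (Agol \cite{Agol}).
\item[(3)] Every closed orientable three-manifold $N$ satisfies $\V(N)\geq v_{\rm tet}\|N\|$ (Perelman, see \cite{AST} and \cite[Section 93]{KL}).
\end{itemize}

\begin{lem}\label{lem:close}
Let $(\hM,\hg)$ be as in Theorem \ref{thm:E}, and let $\hK_j$ be an exhaustion of $\hM$ by compact domains. There are hyperbolic metrics $\hg_j$ on $\hM$, converging to $\hg$ smoothly on compact sets, such that $(\hK_j,\hg_j)$ embeds isometrically in the regular part of a closed orientable hyperbolic orbifold $O_j$.
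\end{lem}

\begin{proof}
Write $\hM=\HH^3/\Gamma$. By (1), there are quasiconformal deformations $\Gamma_j\to\Gamma$ contained in cocompact lattices $\Gamma_j^*\subset\mathrm{PSL}_2(\mathbb C)$. By the stability of convex cocompact groups \cite{Mar}, the quotients $\HH^3/\Gamma_j$ are given by metrics $\hg_j$ on $\hM$ which converge as stated.

Choose a compact set $L\subset\HH^3$ which projects onto $\hK_j\subset\HH^3/\Gamma_j$. Only finitely many $\gamma\in\Gamma_j^*\setminus\Gamma_j$ satisfy $\gamma L\cap L\neq\emptyset$. By (2), some finite index subgroup of $\Gamma_j^*$ contains $\Gamma_j$ and none of these elements. Let $O_j$ be the quotient of $\HH^3$ by this subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By (c) and Lemma \ref{lem:basic}(ii), the inequality follows if $\Lambda(k)\geq0$ for every smooth metric $k$ on $M$ which equals $\hg$ outside a compact set. Choose large connected compact domains $K\subset M$ and $\hK\subset\hM$ such that $M\setminus K$ is identified with $\hM\setminus\hK$, $F(K)\subset\hK$, and $k=\hg$ near the closure of $M\setminus K$. The map $F$ is proper, and points far out have exactly one preimage. So it has degree one for a suitable orientation of $M$.

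\emph{Step 1: Closing up.} Apply Lemma \ref{lem:close} with $\hK$ in the interior of each $\hK_j$, and let $O_j'=(O_j\setminus\hK)\cup K$. Give $O_j'$ the metric $k_j$ which is the hyperbolic metric of $O_j$ outside $K$ and is $k+\chi(\hg_j-\hg)$ on $K$. Here $\chi$ is a fixed cutoff function, equal to one near $\partial K$ and supported where $k=\hg$. Then $k_j\to k$ smoothly on compact subsets of $M$.

The map $F$ extends by the identity to a map $O_j'\to O_j$. Let $N\to O_j$ be a finite regular cover by a manifold, and let $N'\to O_j'$ be its pullback. The induced map $N'\to N$ has degree one. The deck group permutes the components of $N'$ transitively and preserves their degrees, so $N'$ is connected. By (3),
\[
\V(N')\geq v_{\rm tet}\|N'\|\geq v_{\rm tet}\|N\|=\vol(N)>0 .
\]
Hence the lift of $k_j$ is conformal to a metric with scalar curvature $-6$ and volume at least $\vol(N)$. By uniqueness, this metric descends to a metric $\phi_j^4k_j$ on $O_j'$, whose volume is at least $\vol(O_j)$. Multiplying \eqref{eq:yam} by $\phi_j$ and integrating, we obtain
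\[
\int_{O_j'}\big(8|d\phi_j|^2+\scal_{k_j}\phi_j^2+2\phi_j^6\big)\,dV_{k_j}=-4\vol(O_j',\phi_j^4k_j)\leq-4\vol(O_j).
\]
Since $k_j$ is hyperbolic outside $K$, this can be rewritten as
\begin{equation}\label{eq:j}
\begin{split}
&\int_K\big(8|d\phi_j|^2+\scal_{k_j}\phi_j^2+2\phi_j^6\big)\,dV_{k_j}+4\vol(\hK,\hg_j)\\
&\quad+\int_{O_j'\setminus K}\big(8|d\phi_j|^2+2(\phi_j^2-1)^2(\phi_j^2+2)\big)\,dV_{k_j}\leq0 .
\end{split}
\end{equation}

\emph{Step 2: Passing to the limit.} The first integrand in \eqref{eq:j} is at least $8|d\phi_j|^2+\phi_j^6-C$. The second is at least $8|d\phi_j|^2+4(\phi_j-1)^2$. So $\phi_j$ is bounded in $H^1$ on every compact subset of $M$. A subsequence converges weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$ and almost everywhere to a function $\phi\geq0$.

By lower semicontinuity, \eqref{eq:j} holds with $(O_j',k_j,\hg_j,\phi_j)$ replaced by $(M,k,\hg,\phi)$. In particular, $\phi-1\in H^1(M)$. Since
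\[
S(k)=\int_K(\scal_k+2)\,dV_k+4\vol(\hK,\hg),
\]
the limiting inequality says that $S(k)+I_k(\phi)\leq0$. The functional $I_k$ is continuous on $1+H^1(M)$ by the Sobolev inequality, and $\phi$ is a limit in this space of positive functions in $1+C_c^\infty(M)$. Lemma \ref{lem:basic}(iii) now gives $\Lambda(k)\geq0$.

\emph{Step 3: Equality.} If $\m(g)=0$, then $g=\og$ and $g$ minimizes $\Lambda$. So $g$ is Einstein, and hence hyperbolic.

If $F$ is a diffeomorphism, it is bi-Lipschitz from $g$ to $\hg$, with local constants tending to one at infinity. Its lift to $\HH^3$ extends to a quasiconformal map of the sphere at infinity, which conjugates the two Kleinian groups and is conformal off the limit set. The limit set of a convex cocompact group with nonempty domain of discontinuity has measure zero. The boundary map is therefore a M\"obius transformation, and $g$ is isometric to $\hg$.
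\end{proof}

\end{document}
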